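\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

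\begin{document}
\title{Sobolev solutions of degenerate obstacle problems\\ with Lipschitz coefficients and measurable obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the obstacle problem for a semilinear parabolic PDE whose drift and diffusion coefficients are only Lipschitz and may degenerate arbitrarily. The nonlinearity is monotone, with no restriction on its growth, and the obstacle is any Borel function. We prove that the Sobolev solution is unique, without assuming that it has a probabilistic representation. A solution of locally finite energy exists if and only if some supersolution of locally finite energy lies above the obstacle. The solution and its measure are represented by a reflected backward SDE.
\end{abstract}

\noindent\textbf{Key words:} Reflected backward stochastic differential equation, degenerate parabolic equation, measurable obstacle, monotonicity condition, stochastic flow, commutator estimate.

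\medskip
\noindent\textbf{AMS Classification:} 35K65, 35R35, 60H10, 60H30

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP}, backward stochastic differential equations (BSDEs) have been used to represent solutions of semilinear parabolic PDEs. Barles and Lesigne \cite{BL} and Bally and Matoussi \cite{BM} developed this representation in Sobolev spaces. The reflected BSDEs of El Karoui et al.\ \cite{EKPPQ} correspond in the same way to the obstacle problem
\begin{equation}\label{op}
(\partial_t+\cL)u+f(t,x,u,\sigma^*\nabla u)+\nu=0,\qquad u\ge h,\qquad u(T,\cdot)=g.
\end{equation}
Here $\cL=b\cdot\nabla+\frac12\sigma\sigma^*:\nabla^2$, and $\nu$ is a positive measure which should act only where $u=h$.

For degenerate $\sigma$, Bally, Caballero, El Karoui and Fernandez \cite{BCEF} solved \eqref{op} when $f$ is Lipschitz. Matoussi and Xu \cite[Theorem 5.1]{MX} extended their result to $f$ monotone in $u$, using the reflected BSDEs of \cite{LMX}. That theorem assumes $b\in C^2_b$ and $\sigma\in C^3_b$, a continuous obstacle, and polynomial growth of $h$ and $f$. Its uniqueness statement is conditional: the competing measure must be known in advance to come from a continuous increasing process along the flow.

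Irregular obstacles have been treated under structural conditions on $\cL$. Mignot and Puel \cite{MP} constructed the least supersolution of the linear coercive problem, and Pierre \cite{Pi} characterized it by means of precise versions. For uniformly elliptic operators and Lipschitz $f$, Klimsiak \cite{K1} found a necessary and sufficient condition on a measurable obstacle, building on Peng and Xu \cite{PX}. Monotone $f$ independent of the gradient is treated in \cite{KR}, and in \cite{K3} for semi-Dirichlet forms. These forms must satisfy the sector condition, which already excludes $\frac12\partial_{1}^2+x_1\partial_2$. The corresponding criterion for reflected BSDEs with monotone generator is in \cite{K2}. On the degenerate side, Yang and Zhang \cite{YZ} consider symmetric operators and quasi-continuous obstacles, and Anceschi and Rebucci \cite{AR} consider linear Kolmogorov--Fokker--Planck operators. Finally, the equivalence of norms on which \cite{BM,BCEF,MX} rest has been extended to less regular coefficients by Ouknine and Turpin \cite{OT} and Yamazaki \cite{Y}. Both require the It\^o--Stratonovich correction $\sum_j\sigma_j\cdot\nabla\sigma_j$ to be at least locally Lipschitz.

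In this paper $b$ and $\sigma$ are only Lipschitz in $x$, and there is no ellipticity, hypoellipticity or sector condition. The function $f$ may depend on the gradient and may have arbitrary growth in $u$. We prove the following.
\begin{itemize}
\item For every Borel obstacle, \eqref{op} has at most one solution. The relation between $\nu$ and the increasing process is a conclusion, not a hypothesis. A solution of locally finite energy exists if and only if a supersolution of locally finite energy lies above $h$ (Theorem \ref{main}).
\item This condition can be made explicit. For example, an obstacle bounded above by $C(1+|x|)^\beta$ is admissible for every monotone $f$, provided this bound is square integrable for the weight. When $f$ has polynomial growth, we find the optimal range of weights for which the solution has the global bounds of \cite{MX} (Theorem \ref{crit}).
\item For continuous $h$, the contact condition means exactly that the spatial averages of $u$ converge to $h$ in $\nu$-measure (Theorem \ref{cont}).
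\end{itemize}
Examples show that the energy condition cannot be dropped, and that uniqueness fails if no representative of $u$ is prescribed. As in \cite[Section 5]{MX}, the equation is scalar and the weight is polynomial.

Two observations allow us to work with Lipschitz coefficients. First, the equivalence of norms can be replaced by an exact identity if paths are weighted by the Jacobian of the flow. Second, the commutator of $\cL$ with a mollifier tends to zero in $L^2_\loc$ as soon as $u$ and $\sigma^*\nabla u$ are in $L^2_\loc$. This is an estimate in the tradition of DiPerna and Lions \cite{DL} and Le Bris and Lions \cite{LL}. Together they give It\^o's formula for every weak supersolution.

Section 2 contains the assumptions and definitions, and Section 3 the results on the flow. Section 4 treats the equation without obstacle and Section 5 the obstacle problem. The proof of It\^o's formula and the a priori estimates are given in the Appendix.

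\section{Notations and preliminaries}

Let $B$ be a $d'$-dimensional Brownian motion on $(\Omega,\mathcal F,P)$, with augmented filtration $(\mathcal F_s)$. We use the following notation.
\begin{itemize}
\item $Q=(0,T]\times\R^d$ and $Q_R=Q\cap\{|x|<R\}$ for $1\le R\le\infty$. An integral in which no measure is displayed is taken with respect to $dt\,dx$, over $Q$ unless a domain is indicated. The scalar product of $L^2(\R^d)$ is $(\cdot,\cdot)$.
\item $\jx=(1+|x|^2)^{1/2}$ and $\rho(x)=\jx^{-p}$, with $p>d$. The spaces $L^q_\rho$ have weight $\rho$. The space $L^q_\loc$ consists of the functions which are in $L^q(Q_R)$ for every finite $R$.
\item $\chi_R(x)=\chi(x/R)$, where $0\le\chi\le1$ is smooth, equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$. We put $\rho_R=\rho\chi_R^2$.
\item A \emph{mollifier} is a smooth even probability density $\eta$ on $\R^d$, supported in the unit ball, with $\eta(0)>0$. We put $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. Convolutions are always in $x$.
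\end{itemize}

\begin{assumption}\label{A1}
The functions $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d'}$ are Borel and Lipschitz in $x$ uniformly in $t$, and $b(\cdot,0)$, $\sigma(\cdot,0)$ are bounded.
\end{assumption}

\begin{assumption}\label{A2}
$g\in L^2_\rho(\R^d)$.
\end{assumption}

\begin{assumption}\label{A3}
The function $f:Q\times\R\times\R^{d'}\to\R$ is Borel. Omitting the variables $(t,x)$, there are $k\ge0$ and $\mu\in\R$ such that
\begin{enumerate}
\item[(i)] $f_0:=|f(0,0)|\in L^2_\rho$, and $f(y,0)\in L^1_\loc$ for every $y\in\R$;
\item[(ii)] $|f(y,z)-f(y,z')|\le k|z-z'|$;
\item[(iii)] $(y-y')(f(y,z)-f(y',z))\le\mu|y-y'|^2$;
\item[(iv)] $y\mapsto f(y,z)$ is continuous.
\end{enumerate}
\end{assumption}

These assumptions are in force throughout. The obstacle is any Borel function $h:[0,T]\times\R^d\to[-\infty,\infty)$.

Let $\sigma_j$ be the columns of $\sigma$. Fix bounded Borel versions of
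\[
\theta_j=\dv\sigma_j,\qquad c=\dv b+\frac12\sum_j\big(\theta_j^2-\tr[(\nabla\sigma_j)^2]\big).
\]
We write $Du=\sigma^*\nabla u$. For $u\in L^2_\loc$ this is the distribution defined by
\begin{equation}\label{defD}
(D_ju,\phi)=-(u,\sigma_j\cdot\nabla\phi+\theta_j\phi).
\end{equation}
Let $\cH$ be the Hilbert space of those $u$ with $u,Du\in L^2_\rho$, and let $\cH_\loc$ be the space of those $u$ with $u,Du\in L^2_\loc$. Put
\[
\cA\phi=\cL\phi+\theta\cdot D\phi+c\phi,\qquad \cG\phi=D\phi+\theta\phi,\qquad
\cE_t(u,\phi)=\int_{\R^d}\big(u\,\cA\phi+Du\cdot\cG\phi\big)\,dx .
\]
Every smooth vector field $V$ satisfies
\[
\sum_{i,l}\partial_i\partial_l(V_iV_l)=2\dv(V\dv V)+\tr[(\nabla V)^2]-(\dv V)^2 .
\]
Hence $\int_{\R^d}\cA\psi\,dx=0$ for $\psi\in C^2_c(\R^d)$, first for smooth coefficients and then, by mollification, under Assumption \ref{A1}. Taking $\psi=u\phi$ gives
\begin{equation}\label{ibp}
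\cE_t(u,\phi)=-(\cL u,\phi)\qquad\text{for }u\in C^2(\R^d),\ \phi\in C_c^\infty(\R^d).
\end{equation}
So $\cE$ is the usual energy form, written with only one derivative of $\sigma$.

\begin{definition}\label{dsol}
Let $g\in L^2_\loc(\R^d)$ and $F\in L^1_\loc$, and let $\nu$ be a positive measure on $Q$ which is finite on each $Q_R$, $R<\infty$. We say that $u\in\cH_\loc$ \emph{solves} $(g,F,\nu)$ if
\begin{equation}\label{weak}
\int_0^T\big[(u_t,\partial_t\phi_t)+\cE_t(u_t,\phi_t)\big]dt=(g,\phi_T)+\int F\phi+\int_Q\phi\,d\nu
\end{equation}
for all $\phi\in C^\infty_c(Q)$. Such a $\phi$ need not vanish at $t=T$.

A \emph{supersolution} for $(g,f)$ is a function $u\in L^2_\rho\cap\cH_\loc$ such that $f(u,Du)\in L^1_\loc$ and $u$ solves $(g,f(u,Du),\nu)$ for some $\nu$. The measure $\nu$ is then determined by $u$. If $\nu=0$, we call $u$ a \emph{solution of PDE$(g,f)$}. A supersolution has \emph{locally finite energy} if
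\[
I_R(u):=\esssup_{t}\int_{|x|<R}u_t^2\rho\,dx+\int_{Q_R}\big(|Du|^2+|u|\,|f(u,0)|\big)\rho
\]
is finite for every $R<\infty$.
\end{definition}

Since $\nu$ may be singular, the condition ``$u=h$ $\nu$-a.e.'' requires a choice of representatives. Let $X^{t,x}$ be the solution of
\[
X^{t,x}_s=x+\int_t^sb(r,X^{t,x}_r)\,dr+\int_t^s\sigma(r,X^{t,x}_r)\,dB_r .
\]
Under Assumption \ref{A1} it has a version which is a continuous flow of homeomorphisms of $\R^d$ \cite[Theorem 4.5.1]{Ku}. For $s\le t$, let $\widehat X^{t,y}_s=(X^{s,\cdot}_t)^{-1}(y)$ be the backward trajectory issued from $(t,y)$. For a Borel function $v$ and $(t,y)\in Q$, put
\begin{equation}\label{precise}
\widetilde v(t,y)=\esslimsup_{s\uparrow t}\,v(s,\widehat X^{t,y}_s).
\end{equation}
The right-hand side is measurable for the germ $\sigma$-field at $r=0$ of the Brownian motion $B_t-B_{t-r}$. By Blumenthal's law it is almost surely constant, and $\widetilde v(t,y)$ denotes this constant. By Fubini's theorem $\widetilde v$ is Borel. If $v$ is continuous, then $\widetilde v=v$. This construction plays the role of the precise versions of \cite{Pi,K3}.

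\begin{definition}\label{dop}
A pair $(u,\nu)$ is a \emph{solution of the obstacle problem} $(g,f,h)$ if
\begin{enumerate}
\item[(i)] $u$ is a supersolution for $(g,f)$, with measure $\nu$;
\item[(ii)] $u\ge h$ a.e.;
\item[(iii)] $\widetilde u=\widetilde h$ $\nu$-a.e.
\end{enumerate}
\end{definition}

By Lemma \ref{lprec} below, $\widetilde u$ is a version of $u$, and (iii) depends only on the Lebesgue classes of $u$ and $h$.

Multiplying $u,h,\nu$ by $e^{\mu t}$ and $g$ by $e^{\mu T}$ replaces $f$ by $e^{\mu t}f(e^{-\mu t}y,e^{-\mu t}z)-\mu y$. This preserves all our definitions and hypotheses, so \emph{we take $\mu=0$ in all proofs}. Then $f$ is nonincreasing in $y$, the function $\varphi_r:=\sup_{|y|\le r}|f(y,0)|$ is in $L^1_\loc$, and
\begin{equation}\label{sign}
w\,f(y,z)\le-|w|\,|f(y,0)|+2|w|f_0+k|w|\,|z|\qquad\text{whenever }wy\ge0 .
\end{equation}

\section{Stochastic flow and It\^o's formula for weak solutions}

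Write $X_s=X^x_s=X^{0,x}_s$, and define
\[
J_s=J^x_s=\exp\Big(\int_0^s\theta(r,X_r)\,dB_r+\int_0^s\big(c-\tfrac12|\theta|^2\big)(r,X_r)\,dr\Big).
\]
We regard these as processes on $\R^d\times\Omega$, with the augmented filtration $\mathcal B(\R^d)\otimes\mathcal F_s$ and the probability $\overline P$ proportional to $\rho(x)dx\otimes P$. All local martingales of this filtration are continuous. Unless stated otherwise, ``a.s.'' refers to $\overline P$. The symbol $\EE$ denotes integration with respect to $dx\otimes P$.

By It\^o's formula, for smooth $\phi$,
\begin{equation}\label{dphi}
d\big(\phi(s,X_s)J_s\big)=J_s\big[(\partial_s\phi+\cA\phi)(s,X_s)\,ds+\cG\phi(s,X_s)\,dB_s\big].
\end{equation}
The logarithms of $\langle X\rangle$ and $J$ are It\^o processes with bounded coefficients. Therefore, for all real $\alpha$ and $q$,
\begin{equation}\label{mom}
E\sup_s\langle X^x_s\rangle^\alpha(J^x_s)^q\le C_{\alpha,q}\jx^\alpha .
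\end{equation}

The next lemma is Liouville's formula for Lipschitz coefficients. Statements of this kind are known (see \cite{Y} and its references), and we include a short proof.

\begin{lemma}\label{ljac}
For each $s$, $P$-a.s., we have $\int_{\R^d}\psi(X^x_s)J^x_s\,dx=\int_{\R^d}\psi\,dx$ for all Borel $\psi\ge0$.
\end{lemma}

\begin{proof}
Mollify $b$ and $\sigma$, and denote the corresponding objects by $X^n,J^n,\theta^n,c^n$. Then $X^n$ is a flow of diffeomorphisms with Jacobian $J^n$, so the identity holds for $(X^n,J^n)$. The bound \eqref{mom} is uniform in $n$, and $X^n\to X$ uniformly in probability. By the Cauchy--Schwarz inequality,
\[
\EE\big[\rho(x)|\psi(X^n_s)|\big]\le\EE\big[\psi(X^n_s)^2J^n_s\big]^{1/2}\,\EE\big[\rho(x)^2/J^n_s\big]^{1/2}\le C\|\psi\|_{L^2(\R^d)} .
\]
This bound passes to $X$ for $\psi\in C_c$, and hence for all Borel $\psi$.

Now $\theta^n\to\theta$ boundedly a.e., and each $\theta^l$ is continuous in $x$. Write
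\[
\theta^n(X^n)-\theta(X)=(\theta^n-\theta^l)(X^n)+\big(\theta^l(X^n)-\theta^l(X)\big)+(\theta^l-\theta)(X),
\]
and let $n\to\infty$, then $l\to\infty$. We get $\theta^n(X^n)\to\theta(X)$ in $ds\otimes\overline P$-measure, and the same holds for $c$. Hence $J^n_s\to J_s$ in probability. For $\psi\in C_c$, the variables $\psi(X^n_s)J^n_s/\rho(x)$ are bounded in $L^2(\overline P)$ by \eqref{mom}, so they converge in $L^1(\overline P)$. This proves the identity for a countable dense family of $\psi$, which is enough.
\end{proof}

In particular $\EE\int_0^T\psi(s,X_s)J_s\,ds=\int\psi$. Since $\inf_sJ_s>0$ and $\sup_s|X_s|<\infty$, it follows that
\begin{equation}\label{transfer}
\psi_n\to0\text{ in }L^q_\loc\quad\Longrightarrow\quad\int_0^T|\psi_n(s,X_s)|^q\,ds\to0\text{ in probability}.
\end{equation}
Likewise, this integral is a.s.\ finite for each function in $L^q_\loc$. From now on, functions which appear in an equation between processes are evaluated at $(s,X_s)$.

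\begin{lemma}\label{laver}
Let $w,\zeta\in L^2_\loc$, $F\in L^1_\loc$ and $\gamma\in L^1_\loc(\R^d)$. Let $Y$ be a c\`adl\`ag adapted process with $Y_s=w(s,X_s)$ for a.e.\ $s$, $Y_T=\gamma(X_T)$, and $dY=-F\,ds-dA+\zeta\,dB$, where $A$ has finite variation. Then, for $\phi\in C_c^\infty(Q)$,
\[
\EE\int_{(0,T]}\phi\,J\,dA=\int\big[w(\partial_t\phi+\cA\phi)+\zeta\cdot\cG\phi-F\phi\big]-(\gamma,\phi_T).
\]
\end{lemma}

\begin{proof}
Apply the product rule to $Y\phi J$, using \eqref{dphi}, and integrate by means of Lemma \ref{ljac}. It remains to see that $M_T=\int_0^TJ(\phi\zeta+w\cG\phi)\,dB$ is integrable with mean zero. If $\phi$ is supported in $Q_R$, then
\[
\EE\langle M\rangle_T^{1/2}\le C\Big(\EE\sup_sJ_s\mathbf 1_{\{|X_s|<R\}}\Big)^{1/2}\Big(\int_{Q_R}(w^2+|\zeta|^2)\Big)^{1/2},
\]
which is finite by \eqref{mom}. The Burkholder--Davis--Gundy inequality concludes the proof.
\end{proof}

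The following proposition is our main tool. It is proved in the Appendix.

\begin{proposition}\label{pito}
Let $u\in\cH_\loc$ solve $(g,F,\nu)$.
\begin{enumerate}
\item[(i)] There is a unique pair $(Y,K)$ of c\`adl\`ag adapted processes such that $K$ is nondecreasing, $K_0=0$, $Y_s=u(s,X_s)$ for a.e.\ $s$, and
\[
Y_s=g(X_T)+\int_s^TF\,dr+K_T-K_s-\int_s^TDu\,dB_r,\qquad0\le s\le T .
\]
\item[(ii)] $P$-a.s., for all Borel $\phi\ge0$,
\begin{equation}\label{revuz}
\int_Q\phi\,d\nu=\int_{\R^d}\int_{(0,T]}\phi(s,X^x_s)\,J^x_s\,dK^x_s\,dx .
\end{equation}
\item[(iii)] Let $\eta$ be a mollifier. Then $\eta_\eps*u$ has a version $u^\eps$ which is c\`adl\`ag in $t$, and $u^\eps(s,X_s)=U^\eps_s+V^\eps_s$, where $U^\eps$ is continuous and
\[
V^\eps_s=\int_{(s,T]\times\R^d}\eta_\eps(X_r-y)\,\nu(dr,dy).
\]
Put $V_s=K_T-K_s$ and $U=Y-V$. Every sequence $\eps\to0$ has a subsequence along which, a.s., $U^\eps\to U$ uniformly and $V^\eps_s\to V_s$ for a.e.\ $s$.
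\end{enumerate}
\end{proposition}

For smooth coefficients, \eqref{revuz} is the formula of \cite{BCEF,MX} which links $\nu$ to $K$. Here it holds for every supersolution. We also note that, by Lemma \ref{ljac} and Fubini's theorem, each Borel $\phi\ge0$ satisfies
\begin{equation}\label{revuze}
\int_{\R^d}\int_{(0,T]}\phi(s,X^x_s)J^x_s\,(-dV^\eps_s)\,dx=\int_Q\eta_\eps*\phi\,d\nu\qquad P\text{-a.s.}
\end{equation}

\begin{lemma}\label{lprec}
In the setting of Proposition \ref{pito}, let $v$ be a Borel function. Then, a.s.,
\[
\widetilde v(s,X_s)=\esslimsup_{r\uparrow s}v(r,X_r)\qquad\text{for }(dK_s+ds)\text{-a.e.\ }s .
\]
In particular $\widetilde u(s,X_s)=Y_{s-}$ for $dK$-a.e.\ $s$, and $\widetilde u=u$ a.e.
\end{lemma}

\begin{proof}
By Fubini's theorem, for $P$-a.e.\ $\omega$ the set of those $(t,y)$ where the two sides of \eqref{precise} differ is negligible for $\nu+dt\,dy$. Apply \eqref{revuz} and Lemma \ref{ljac} to its indicator, and use the flow property $\widehat X^{s,X_s}_r=X_r$.
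\end{proof}

Finally, let $u^i$ solve $(g^i,F^i,\nu^i)$ for $i=1,2$. Put $w=u^1-u^2$ and $W=Y^1-Y^2$. Let $\Phi$ be convex, with $\Phi'$ bounded and Lipschitz. In the It\^o--Meyer formula for $\Phi(W)$ the jump corrections are nonnegative. So Lemma \ref{laver} gives, for $0\le\phi\in C^\infty_c(Q)$,
\begin{multline}\label{kato}
\int\Big[\Phi(w)(\partial_t\phi+\cA\phi)+\Phi'(w)Dw\cdot\cG\phi+\tfrac12\Phi''(w)|Dw|^2\phi\Big]\\
\le\big(\Phi(g^1-g^2),\phi_T\big)+\int\Phi'(w)(F^1-F^2)\phi+\EE\int_{(0,T]}\Phi'(W_{s-})\,\phi\,J\,d(K^1-K^2).
\end{multline}
The occupation time formula for $W$ also shows that $Dw=0$ a.e.\ on $\{w=0\}$.

\section{Sobolev solutions for the PDE without obstacle}

We begin with an energy estimate and a stability result. Both will also be used in Section 5.

\begin{lemma}\label{lener}
In the setting of \eqref{kato}, suppose that $\mathbf 1_{\{W_{s-}>0\}}dK^1_s=0$. Suppose also that, for some constant $\kappa\ge0$ and some functions $H,S\ge0$,
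\[
w(F^1-F^2)\le\kappa w(w+|Dw|)+H-S\qquad\text{on }\{w>0\}.
\]
There are $C$ and $\lambda_0\ge1$, depending only on $\kappa,p,b,\sigma$, such that for all $\lambda\ge\lambda_0$ and $R\ge1$,
\begin{multline*}
\esssup_te^{\lambda t}\int_{\R^d}(w_t^+)^2\rho_R\,dx+\int_{\{w>0\}}e^{\lambda t}\big(\lambda w^2+|Dw|^2+S\big)\rho_R\\
\le Ce^{\lambda T}\int_{\R^d}\big((g^1-g^2)^+\big)^2\rho_R\,dx+C\int_{\{w>0\}}e^{\lambda t}\big(H\rho_R+w^2\rho\mathbf 1_{\{R\le|x|\le2R\}}\big).
\end{multline*}
If $w\in L^2_\rho$, the same estimate holds with $\rho$ in place of $\rho_R$ and without the last term.
\end{lemma}

\begin{proof}
In \eqref{kato}, take $\Phi(0)=0$ and $\Phi'(y)=y^+\wedge M$. The term containing $K^1-K^2$ is then nonpositive. Let $\phi$ approximate $\mathbf 1_{(t,T]}(s)e^{\lambda s}\rho_R(x)$. Multiply the hypothesis by $\Phi'(w)/w$, which increases to $1$ as $M\to\infty$. In the limit we get, for a.e.\ $t$,
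\begin{multline*}
\tfrac12e^{\lambda t}\int_{\R^d}(w_t^+)^2\rho_R\,dx+\int_{\{w>0,\,s>t\}}e^{\lambda s}\big(\tfrac\lambda2w^2+\tfrac12|Dw|^2+S\big)\rho_R
\le\tfrac12e^{\lambda T}\int_{\R^d}\big((g^1-g^2)^+\big)^2\rho_R\,dx\\
+\int_{\{w>0,\,s>t\}}e^{\lambda s}\Big[\tfrac12w^2|\cA\rho_R|+w|Dw||\cG\rho_R|+\big(\kappa w(w+|Dw|)+H\big)\rho_R\Big].
\end{multline*}
Let $\mathbf 1_R$ be the indicator of $\{R\le|x|\le2R\}$. Since $|b|+|\sigma|\le C\jx$, we have $|\cA\rho_R|\le C\rho(\chi_R^2+\mathbf 1_R)$ and $|\cG\rho_R|\le C\rho\chi_R(\chi_R+\mathbf 1_R)$, uniformly in $R$. Young's inequality gives the estimate. For the last assertion, let $R\to\infty$.
\end{proof}

Taking $H=S=0$ and $\kappa=k$ gives the \emph{comparison principle}. If $u^i$ is a supersolution for $(g^i,f^i)$, then
\begin{equation}\label{comp}
g^1\le g^2,\quad f^1\le f^2,\quad\mathbf 1_{\{Y^1_{s-}>Y^2_{s-}\}}dK^1_s=0\qquad\Longrightarrow\qquad u^1\le u^2 .
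\end{equation}
The condition on $K^1$ is automatic when $\nu^1=0$, by \eqref{revuz}.

\begin{lemma}\label{lclos}
Let $f_n$ satisfy Assumption \ref{A3} with $\mu=0$ and a common $k$. Suppose that $\sup_n|f_n(y,0)|\in L^1_\loc$ for each $y$, and that $f_n\to f$ locally uniformly in $(y,z)$. Let $u_n$ be supersolutions for $(g,f_n)$, with measures $\nu_n$, which are bounded in $L^2_\rho$ and converge a.e.\ to $u$. Suppose that $\sup_nI_R(u_n)<\infty$ for each $R<\infty$, the energy of $u_n$ being computed with $f_n$.

Then $\sup_n\nu_n(Q_R)<\infty$ for $R<\infty$, and $f_n(u_n,Du_n)\to f(u,Du)$ in $L^1_\loc$. Moreover $u$ is a supersolution for $(g,f)$, its measure is the vague limit of the $\nu_n$, and $I_R(u)\le\liminf I_R(u_n)$ for $R\le\infty$.
\end{lemma}

\begin{proof}
Put $F_n=f_n(u_n,Du_n)$. For each $r>0$,
\[
|F_n|\le k|Du_n|+\sup_l\sup_{|y|\le r}|f_l(y,0)|+r^{-1}|u_n||f_n(u_n,0)| .
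\]
So $(F_n)$ is uniformly integrable on each $Q_R$. Using test functions which approximate $\mathbf 1_{(t,T]}\chi_R$ in \eqref{weak}, and letting $t\downarrow0$, we obtain the bound on $\nu_n(Q_R)$.

For the gradients we use the truncation argument of Boccardo and Murat \cite{BMu}. Apply \eqref{kato} to $u_n-u_l$, with $\Phi(0)=0$ and $\Phi'(y)=(y\wedge\delta)\vee(-\delta)$. By \eqref{revuz} and the bounds just obtained,
\[
\int_{\{|u_n-u_l|<\delta\}}|Du_n-Du_l|^2\phi\le C_\phi\,\delta .
\]
Hence $(Du_n)$ is locally Cauchy in measure. Being bounded in $L^2_\loc$, it converges in $L^1_\loc$, and its limit is $Du$. Vitali's theorem gives the convergence of $F_n$. We can now pass to the limit in \eqref{weak}, and Fatou's lemma gives the bound on $I_R(u)$.
\end{proof}

\begin{theorem}\label{tpde}
Under Assumptions \ref{A1}--\ref{A3}, PDE$(g,f)$ has a unique solution $u$, and
\begin{equation}\label{bound}
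I_\infty(u)\le C\big(\|g\|^2_{L^2_\rho}+\|f_0\|^2_{L^2_\rho}\big),
\end{equation}
where $C$ depends on $f$ only through $k$ and $\mu$. Moreover, $u(s,X_s)$ has a continuous version $Y$, and with $Z_s=Du(s,X_s)$,
\[
Y_s=g(X_T)+\int_s^Tf(r,X_r,Y_r,Z_r)\,dr-\int_s^TZ_r\,dB_r .
\]
\end{theorem}

\begin{proof}
\textbf{a) Uniqueness and representation.} These follow from \eqref{comp} and Proposition \ref{pito}. To get \eqref{bound}, apply Lemma \ref{lener} to the pairs $(u,0)$ and $(0,u)$, using \eqref{sign}, with $H=f_0^2$ and $S=|u||f(u,0)|$.

\medskip
\textbf{b) Existence. Step 1:} \emph{$f=F(t,x)\in L^2_\rho$.} We use the following theorem of Lions \cite[Ch.~III, Theorem 1.1]{Li}. Let $\mathcal V$ be a pre-Hilbert space continuously embedded in a Hilbert space $\cH$. Let $\mathfrak a$ be a bilinear form on $\cH\times\mathcal V$, continuous in its first argument, with $\mathfrak a(\phi,\phi)\ge\alpha\|\phi\|^2_{\mathcal V}$ for some $\alpha>0$. Then every continuous linear form on $\mathcal V$ equals $\mathfrak a(u,\cdot)$ for some $u\in\cH$.

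Take $\mathcal V=C^\infty_c(Q)$, with $\|\phi\|^2_{\mathcal V}=\|\phi\|^2_\cH+\|\phi_T\|^2_{L^2_\rho}$. Let $\mathfrak a(u,\phi)$ be the left-hand side of \eqref{weak} for the test function $e^{\lambda t}\rho\phi$. By \eqref{ibp},
\[
2\mathfrak a(\phi,\phi)=e^{\lambda T}\|\phi_T\|^2_{L^2_\rho}+\int e^{\lambda t}\big[(\lambda\phi^2+|D\phi|^2)\rho+\phi^2\cA\rho+2\phi\,D\phi\cdot\cG\rho\big].
\]
Since $|\cA\rho|+|\cG\rho|\le C\rho$, the form is coercive for large $\lambda$. This gives $u\in\cH$ which solves $(g,F,0)$.

\medskip
\textbf{Step 2:} \emph{$f$ is Lipschitz in $(y,z)$.} Send $v\in\cH$ to the function which solves $(g,f(v,Dv),0)$. Let $w$ be the difference of two images, and $G$ the difference of the corresponding right-hand sides. Lemma \ref{lener}, with $H=|wG|$, and Young's inequality give
\[
\int e^{\lambda t}(w^2+|Dw|^2)\rho\le\frac C\lambda\int e^{\lambda t}G^2\rho\qquad\text{for large }\lambda .
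\]
So the map is a contraction for an equivalent norm on $\cH$.

\medskip
\textbf{Step 3:} \emph{The general case.} Suppose first that $f\ge-j$ for a constant $j$, and put
\[
f_n(y,z)=\inf_{y'}\{f(y',z)+n|y-y'|\}.
\]
These functions are Lipschitz, nonincreasing in $y$, $k$-Lipschitz in $z$, and satisfy $-j\le f_n\uparrow f$. The convergence is locally uniform by Dini's theorem. The corresponding solutions increase by \eqref{comp}, and have bounded energy by \eqref{bound}. By Lemma \ref{lclos}, their limit solves PDE$(g,f)$. For general $f$, apply the same argument to the decreasing sequence $f\vee(-j)$, which satisfies $|f\vee(-j)|\le|f|$.
\end{proof}

\section{Sobolev solutions for the PDE with obstacle}

Put $L_s=h(s,X_s)$ and $\overline L_s=\esslimsup_{r\uparrow s}L_r$. The reflected BSDE associated with $(g,f,h)$ is
\begin{equation}\label{rbsde}
\left\{
\begin{aligned}
&Y_s=g(X_T)+\int_s^Tf(r,X_r,Y_r,Z_r)\,dr+K_T-K_s-\int_s^TZ_r\,dB_r,\\
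&Y_s\ge L_s\ \text{ for a.e.\ }s,\qquad\int_{(0,T]}\mathbf 1_{\{Y_{s-}>\overline L_s\}}\,dK_s=0 .
\end{aligned}\right.
\end{equation}
The last condition is a pathwise form of the generalized Skorokhod condition of \cite{PX}. If $h$ is continuous and $g\ge h(T,\cdot)$, it forces $K$ to be continuous, and \eqref{rbsde} is the equation of \cite{EKPPQ}.

Our main result is the following.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1}--\ref{A3} hold, and let $h$ be any Borel obstacle.
\begin{enumerate}
\item[(i)] The obstacle problem $(g,f,h)$ has at most one solution $(u,\nu)$. This solution satisfies $u\le v$ for every supersolution $v\ge h$.
\item[(ii)] There is a solution of locally finite energy if and only if there is a supersolution $v\ge h$ of locally finite energy.
\item[(iii)] A supersolution $u$ is the solution if and only if the processes $(Y,K)$ of Proposition \ref{pito}, together with $Z_s=(\sigma^*\nabla u)(s,X_s)$, solve \eqref{rbsde} for a.e.\ $x$. The measure $\nu$ is given by \eqref{revuz}.
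\end{enumerate}
\end{theorem}

To make the existence condition explicit, put
\[
N(h)=\EE\Big[\esssup_{0\le s\le T}\,h^+(s,X_s)^2\rho(X_s)J_s\Big].
\]
This is the analogue of the quantity used in \cite{K1} in the uniformly elliptic case.

\begin{theorem}\label{crit}
Suppose that Assumptions \ref{A1}--\ref{A3} hold.
\begin{enumerate}
\item[(i)] Suppose that $f(y,0)\ge-f_1-Cy$ for $y\ge0$, with $0\le f_1\in L^2_\rho$. Then there is a solution with $I_\infty(u)<\infty$ if and only if $N(h)<\infty$.
\item[(ii)] Suppose that $h$ is bounded above on each $Q_R$, $R<\infty$, and let $f$ have arbitrary growth. Then a solution exists if and only if there is a supersolution $v\ge h$, and it has locally finite energy. This is the case if $N(h)<\infty$, and in particular if $h\le C\jx^\beta$ with $\beta\ge0$ and $p>d+2\beta$.
\item[(iii)] Suppose that $h\le C\jx^\beta$ and $|f(y,0)|\le f_1+C|y|^{\beta_1}$, with $\beta\ge0$, $\beta_1\ge1$ and $f_1\in L^2_\rho$. If $p>d+\beta(1+\beta_1)$, then the solution satisfies $I_\infty(u)<\infty$ and $\int_Q\rho\,d\nu<\infty$.
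\end{enumerate}
\end{theorem}

Part (iii) gives the global bounds of \cite[Theorem 5.1]{MX}, where $p\ge d+1+\beta(1+\beta_1)$ is assumed. The condition $p>d+2\beta$ in (ii) is necessary for $h=\jx^\beta$ to be in $L^2_\rho$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{crit}]
\textbf{a) Representation and uniqueness.} Let $u$ be a supersolution. By Lemma \ref{ljac}, $u\ge h$ a.e.\ if and only if $Y_s\ge L_s$ for a.e.\ $s$. In that case $Y_{s-}\ge\overline L_s$ for all $s\in(0,T]$. By \eqref{revuz} and Lemma \ref{lprec}, $\widetilde u=\widetilde h$ $\nu$-a.e.\ if and only if $Y_{s-}=\overline L_s$ for $dK$-a.e.\ $s$. This proves Theorem \ref{main}(iii).

Now let $u$ be a solution, and let $v\ge h$ be a supersolution with process $Y'$. Then $Y_{s-}=\overline L_s\le Y'_{s-}$ for $dK$-a.e.\ $s$, so $u\le v$ by \eqref{comp}. This proves Theorem \ref{main}(i).

\medskip
\textbf{b) Existence.} Each of our sufficient conditions implies $h^+\in L^2_\rho$. So $f+n(y-h)^-$ satisfies Assumption \ref{A3}. For $n\ge0$, let $u_n$ be the solution of PDE$(g,f+n(y-h)^-)$. By \eqref{comp}, the sequence $u_n$ is nondecreasing. We also regard $u_n$ as a supersolution for $(g,f)$, with measure $\nu_n=n(u_n-h)^-dt\,dx$, and we compute $I_R(u_n)$ with $f$. In Steps 1 and 2 we construct a solution of locally finite energy under the hypothesis
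\begin{equation}\label{P}
\sup_n\|u_n\|_{L^2_\rho}<\infty,\qquad\sup_nI_R(u_n)<\infty\quad\text{for all }R<\infty .
\end{equation}
In Step 3 we verify this hypothesis.

\medskip
\textbf{Step 1:} \emph{The limit.} By Lemma \ref{lclos}, $u=\lim u_n$ is a supersolution of locally finite energy, and $F_n=f(u_n,Du_n)$ converges to $F=f(u,Du)$ in $L^1_\loc$. Since $\nu_n(Q_R)$ is bounded, $u\ge h$ a.e. Passing to a subsequence, we may assume that $F_n\to F$ a.e.\ and that $F^*=\sup_n|F_n|\in L^1_\loc$.

Let $(Y,K)$ be the processes of $u$. The process $Y^n$ of $u_n$ is continuous and satisfies
\[
dY^n=-F_n\,ds-n(Y^n-L)^-ds+Du_n\,dB .
\]
We have $Y^n_s\uparrow Y_s$ for a.e.\ $s$. By right continuity and $Y^n_T=Y_T$, we also have $Y^n\le Y$ on all of $[0,T]$.

\medskip
\textbf{Step 2:} \emph{The Skorokhod condition.} Fix rational numbers $\ell$ and $q\in[0,T)$, and an integer $j\ge1$. Let $\tau$ be the stopping time
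\[
\tau=T\wedge\inf\Big\{s\ge q:\ \int_q^s\mathbf 1_{\{L_r>\ell\}}dr>0\ \text{ or }\ Y_s>j\ \text{ or }\int_q^sF^*dr>j\Big\}.
\]
Since $Y$ has no positive jumps, $Y\le j$ on $[q,\tau]$ when $\tau>q$. For $s\ge q$, put
\[
S^n_s=\mathbf 1_{\{\tau>q\}}\Big[(Y^n_{s\wedge\tau}-\ell)^++\int_q^{s\wedge\tau}\mathbf 1_{\{Y^n_r>\ell\}}F_n\,dr\Big],
\]
and define $S$ in the same way from $Y$ and $F$. These processes are uniformly bounded. On $[q,\tau]$, the penalization vanishes a.e.\ on $\{Y^n>\ell\}$. So Tanaka's formula shows that $S^n$ is a submartingale.

Since $\mathbf 1_{\{Y^n>\ell\}}\uparrow\mathbf 1_{\{Y>\ell\}}$ for a.e.\ time, the integrals in $S^n$ converge uniformly to the integral in $S$. Hence $\limsup_nS^n_{s'}\le S_{s'}$ for every $s'$. Moreover, for a.e.\ $s$ we have $S^n_s\to S_s$ a.s.\ on $\{\tau>s\}$. For such an $s$ and for $s'>s$, Fatou's lemma gives $S_s\le\overline E[S_{s'}\mid\mathcal F_s]$ on $\{\tau>s\}$. On $\{\tau\le s\}$ this inequality is trivial. By right continuity, $S$ is a submartingale.

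By the Tanaka--Meyer formula, $dS=\mathbf 1_{\{Y_{s-}>\ell\}}Du\,dB+dA$ on $(q,\tau]$, with $A$ of finite variation. Since all local martingales are continuous, the Doob--Meyer decomposition shows that $A$ is nondecreasing. On the other hand, the local time of $Y$ at $\ell$ does not charge $\{Y_{s-}>\ell\}$. On this set, the continuous part of $dA$ is therefore $-dK^c$, and
\[
\Delta A_s=-\min(\Delta K_s,\,Y_{s-}-\ell).
\]
It follows that $\mathbf 1_{\{Y_{s-}>\ell\}}dK_s=0$ on $(q,\tau]$.

Suppose now that $Y_{s-}>\overline L_s$. There are rationals $\ell<Y_{s-}$ and $q<s$ such that $L\le\ell$ a.e.\ on $(q,s)$. Then $s\in(q,\tau]$ for $j$ large enough. Thus $\{s:Y_{s-}>\overline L_s\}$ is covered by countably many $dK$-negligible sets. By part a), $u$ is the solution.

\medskip
\textbf{Step 3:} \emph{Verification of \eqref{P}.} We use Proposition \ref{pest} of the Appendix. Its part (a) proves the sufficiency in Theorem \ref{main}(ii). The necessity is clear, since a solution is a supersolution. Part (c) proves both directions of Theorem \ref{crit}(i).

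Let $h$ be bounded above on each $Q_R$. By part (b), \eqref{P} holds as soon as $(u_n)$ is bounded in $L^2_\rho$. This is so if there is a supersolution $v\ge h$, because $u_0\le u_n\le v$. If $N(h)<\infty$, apply Theorem \ref{crit}(i) to $\overline f(y,z)=f(y\wedge0,z)$, and let $\overline u$ be the resulting solution. Since $\overline f\ge f$ and $\overline u\ge h$, \eqref{comp} gives $u_0\le u_n\le\overline u$. Finally, \eqref{mom} shows that $N(\jx^\beta)\le C\int_{\R^d}\jx^{2\beta-p}dx$. This proves Theorem \ref{crit}(ii).

Under the hypotheses of Theorem \ref{crit}(iii) we have $p>d+2\beta$, so $(u_n)$ is bounded in $L^2_\rho$. Use part (b) with $\psi$ a large multiple of $\jx^\beta$. The bound it gives is uniform in $n$ and $R$, so $I_\infty(u)<\infty$. In particular $f(u,Du)\in L^1_\rho$. Using test functions which approximate $\mathbf 1_{(t,T]}\rho_R$ in \eqref{weak}, and letting $t\downarrow0$ and $R\to\infty$, we get $\int_Q\rho\,d\nu<\infty$.
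\end{proof}

\begin{remark}
Everything above applies with any initial time $t$ in place of $0$, and gives processes $(Y^{t,x},Z^{t,x},K^{t,x})$. The flow property and Lemma \ref{ljac} give $Y^{t,X^x_t}_t=Y^x_t$. Hence $u(t,x)=Y^{t,x}_t$ for a.e.\ $(t,x)$.
\end{remark}

For a continuous obstacle, the contact condition can be stated without reference to the flow. Fix a mollifier $\eta$, and put $u^\eps_-(t,x)=\lim_{s\uparrow t}u^\eps(s,x)$, where $u^\eps$ is the spatial average of Proposition \ref{pito}(iii).

\begin{theorem}\label{cont}
Let $h$ be real-valued and continuous, with $g\ge h(T,\cdot)$ a.e. Let $u\ge h$ be a supersolution, with measure $\nu$. Then $(u,\nu)$ is the solution of the obstacle problem if and only if $u^\eps_-\to h$ in $\nu$-measure on compact subsets of $Q$, as $\eps\to0$.
\end{theorem}

\begin{proof}
Here $\overline L=L$ is continuous and $Y\ge L$ on $[0,T]$. We work along the subsequences given by Proposition \ref{pito}(iii).

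Suppose that $u$ is the solution. Then $Y_{s-}=L_s\le Y_s$ for $dK$-a.e.\ $s$, so $K$ is continuous. The monotone functions $V^\eps$ vanish at $T$ and converge a.e.\ to the continuous function $V$, so they converge uniformly on each $[\delta,T]$. Hence $u^\eps_-(s,X_s)\to Y_s=L_s$ for $dK$-a.e.\ $s$. By \eqref{revuz}, $u^\eps_-\to h$ $\nu$-a.e.\ along the subsequence. This implies the stated convergence.

Conversely, suppose that this convergence holds. Choose a mollifier $\eta'$ with $\eta'*\eta'\le C\eta$, and define $U^\eps$ and $V^\eps$ with $\eta'$. Let $w_\eps\ge0$ be the left limit in time of $\eta'_\eps*(u-h)$. By the inequalities of Jensen and Fatou,
\[
\eta'_\eps*(1\wedge w_\eps)\le1\wedge\big(C(u^\eps_--\eta_\eps*h)\big),
\]
and the right-hand side tends to $0$ locally in $\nu$-measure. Apply \eqref{revuze} to $1\wedge w_\eps$, restricted to compact subsets of $Q$. Along a subsequence we get, a.s., for every $\delta>0$,
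\[
\int_{(\delta,T]}1\wedge\big(G^\eps_s+V^\eps_{s-}\big)\,(-dV^\eps_s)\to0 .
\]
Here $G^\eps=U^\eps-(\eta'_\eps*h)(\cdot,X)$ converges uniformly to $G=U-L$.

For every nondecreasing function $\psi$ we have $\int_{(t,t']}\psi(V^\eps_{s-})(-dV^\eps_s)\ge\int_{V^\eps_{t'}}^{V^\eps_t}\psi(r)\,dr$. So if $0<t<t'$ are points at which $V^\eps\to V$ (the point $T$ is one), then
\[
\int_{V_{t'}}^{V_t}1\wedge\Big(\min_{[t,t']}G+r\Big)^+dr=0 .
\]
Now let $s$ satisfy $Y_{s-}>L_s$, that is, $G_s+V_{s-}>0$. Choose such points $t<s<t'$, or $t<s=t'$ if $s=T$, so close to $s$ that $\min_{[t,t']}G+V_{s-}>0$. Since $V_t\ge V_{s-}$, the last identity forces $V_t=V_{t'}$. So $s$ is outside the support of $dK$, and Theorem \ref{main}(iii) applies.
\end{proof}

We end with two examples which show that the hypotheses cannot simply be removed.

\begin{example}
\emph{A representative of $u$ must be prescribed.} Take $d=1$, $\cL=\frac12\partial_x^2$ and $f=g=h=0$. The solution is $(0,0)$. The function $u(t,x)=\int_0^{T-t}(2\pi r)^{-1/2}e^{-x^2/2r}dr$ is a supersolution in $\cH$, with measure $\nu=dt\otimes\delta_0$. If we redefine it to be $0$ on the line $x=0$, then $\nu$ is carried by $\{u=h\}$. So the extra hypothesis in the uniqueness statement of \cite{MX} cannot just be deleted.
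\end{example}

\begin{example}
Let $d\ge2$, $x=(x_1,x')$, $\cL=\partial_1^2$ and $f(y)=-|y|^{q-1}y$, with $q\ge1$. For a positive function $M=M(x')$, put
\[
\xi=M^{(q-1)/2}x_1,\qquad g=h=M(2+\cos\xi).
\]
Then
\[
-\cL h-f(h)=M^q\big(\cos\xi+(2+\cos\xi)^q\big)\ge0,\qquad|Dh|^2=2M^{q+1}\sin^2\xi .
\]

\emph{The range of $p$ in Theorem \ref{crit}(iii) is optimal.} Take $M=\langle x'\rangle^\beta$, $q=\beta_1$ and $p>d+2\beta$. Then $h$ is a supersolution, so the solution is $u=h$. Integration over the cone $|x_1|\le|x'|$ shows that $Du\notin L^2_\rho$ when $p\le d+\beta(1+\beta_1)$.

\emph{The energy condition in Theorem \ref{main}(ii) cannot be dropped.} Take $d=2$, $q=3$ and $M=|x_2|^{-1/4}$. Let $v_n=h$ on $\{M\le n\}$ and $v_n=3M$ elsewhere. Since $M^3$ is locally integrable, each $v_n$ is a supersolution above $h$, whose measure has a part on $\{t=T\}$. By Theorem \ref{main}(i), a solution would satisfy $h\le u\le v_n$ for all $n$, and so $u=h$. But $M^4$ is not locally integrable, so $Dh\notin L^2_\loc$. Thus there are supersolutions above $h$, and there is no solution.
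\end{example}

\section{Appendix}

\subsection{Proof of Proposition \ref{pito}}

For $u\in\cH_\loc$, put $u^\eps=\eta_\eps*u$ and
\[
r^\eps(t,x)=\cL u^\eps(t,x)+\cE_t\big(u_t,\eta_\eps(x-\cdot)\big).
\]
This is the commutator $\cL(\eta_\eps*u)-\eta_\eps*\cL u$.

\begin{lemma}\label{lcomm}
As $\eps\to0$, we have $Du^\eps\to Du$ and $r^\eps\to0$ in $L^2_\loc$.
\end{lemma}

\begin{proof}
In the integrals below, $\eta_\eps$ and its derivatives are evaluated at $x-y$, and functions with no displayed argument are evaluated at $y$. We write $\delta\sigma_j=\sigma_j(x)-\sigma_j(y)$ and $\delta b=b(x)-b(y)$, and we sum over $j$ in the formulas for $r^\eps$. By \eqref{defD},
\[
D_ju^\eps-\eta_\eps*D_ju=\int_{\R^d}u\,\big[\delta\sigma_j\cdot\nabla\eta_\eps+\theta_j\eta_\eps\big]dy .
\]
The kernel is bounded by $C\eps^{-d}\mathbf 1_{\{|x-y|\le\eps\}}$, and the expression tends to $0$ when $u$ is smooth. The first assertion follows by density in $L^2_\loc$.

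Next, with $a=\sigma\sigma^*$, the definition of $\cE$ gives
\[
r^\eps=\int_{\R^d}\Big\{u\Big[\tfrac12\big(a(x)+a(y)\big):\nabla^2\eta_\eps+\delta b\cdot\nabla\eta_\eps+c\eta_\eps\Big]-(D_ju+\theta_ju)\,\sigma_j(y)\cdot\nabla\eta_\eps+\theta_jD_ju\,\eta_\eps\Big\}dy .
\]
We have
\[
\tfrac12\big(a(x)+a(y)\big):\nabla^2\eta_\eps=\big[\tfrac12\delta\sigma_j\otimes\delta\sigma_j+\sigma_j(x)\otimes\sigma_j(y)\big]:\nabla^2\eta_\eps .
\]
Applying \eqref{defD} to the test function $y\mapsto\sigma_j(x)\cdot\nabla\eta_\eps(x-y)$ gives
\[
\int_{\R^d}u\,\sigma_j(x)\otimes\sigma_j(y):\nabla^2\eta_\eps\,dy=\int_{\R^d}(D_ju+\theta_ju)\,\sigma_j(x)\cdot\nabla\eta_\eps\,dy .
\]
Therefore
\[
r^\eps=\int_{\R^d}\Big\{u\Big[\tfrac12\delta\sigma_j\otimes\delta\sigma_j:\nabla^2\eta_\eps+\delta b\cdot\nabla\eta_\eps+c\eta_\eps\Big]+(D_ju+\theta_ju)\,\delta\sigma_j\cdot\nabla\eta_\eps+\theta_jD_ju\,\eta_\eps\Big\}dy .
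\]
Each derivative of $\eta_\eps$ is now matched by an increment of a Lipschitz function. Hence
\[
|r^\eps(t,x)|\le C\eps^{-d}\int_{|x-y|\le\eps}(|u|+|Du|)(t,y)\,dy .
\]
If $u$ is replaced by $u^{\eps'}$, with $\eps'$ fixed, then the commutator tends to $0$ by \eqref{ibp}. Since $u^{\eps'}\to u$ in $\cH_\loc$ by the first assertion, the uniform bound gives the second assertion.
\end{proof}

We now prove the proposition. Using products of a function of time with $\eta_\eps(x-\cdot)$ as test functions in \eqref{weak}, we find that $u^\eps$ has the version
\[
u^\eps(t,x)=\eta_\eps*g(x)+\int_t^T\big(\cL u^\eps-r^\eps+\eta_\eps*F\big)(s,x)\,ds+\int_{(t,T]\times\R^d}\eta_\eps(x-y)\,\nu(ds,dy).
\]
As a function of $t$, it is c\`adl\`ag and of bounded variation with values in $C^3$ of any ball. So It\^o's formula applies. It gives $u^\eps(s,X_s)=U^\eps_s+V^\eps_s$, with $V^\eps$ as in the statement and
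\[
U^\eps_s=\eta_\eps*g(X_T)+\int_s^T(\eta_\eps*F-r^\eps)\,dr-\int_s^TDu^\eps\,dB_r .
\]
By Lemmas \ref{ljac} and \ref{lcomm} and by \eqref{transfer}, along a subsequence, a.s., $U^\eps$ converges uniformly to
\[
U_s=g(X_T)+\int_s^TF\,dr-\int_s^TDu\,dB_r ,
\]
and $u^\eps(s,X_s)\to u(s,X_s)$ for a.e.\ $s$. The nonincreasing functions $V^\eps$ then converge a.e. Let $V$ be the right-continuous version of their limit on $(0,T)$, and set $V_T=0$. Then $-dV^\eps\to-dV$ vaguely on $(0,T]$.

Apply Fatou's lemma in $x$ to \eqref{revuze}. We get, $P$-a.s.,
\begin{equation}\label{fatou}
\int_{\R^d}\int_{(0,T]}\phi(s,X^x_s)J^x_s\,(-dV^x_s)\,dx\le\int_Q\phi\,d\nu ,
\end{equation}
first for a countable dense family of nonnegative $\phi\in C_c(Q)$, and then for all Borel $\phi\ge0$. Taking $\phi=\mathbf 1_{Q_R}$ shows that $V_0:=V_{0+}$ is a.s.\ finite.

Set $Y=U+V$ and $K=V_0-V$. For $s<T$, $Y_s$ is the essential limit of $u(r,X_r)$ as $r\downarrow s$. So $Y$ is adapted and is determined by $u$, and the same is then true of $K$. This proves (i) and (iii).

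Finally, Lemma \ref{laver} and \eqref{weak} show that the two sides of \eqref{fatou} have the same expectation for every nonnegative $\phi\in C^\infty_c(Q)$. So equality holds in \eqref{fatou}, which proves (ii). \hfill$\Box$

\subsection{A priori estimates for the penalized equations}

Let $h^+\in L^2_\rho$, and let $u_n$ be the penalized solutions of Section 5.

\begin{proposition}\label{pest}
\begin{enumerate}
\item[(a)] If $v\ge h$ is a supersolution, then $u_0\le u_n\le v$. If $v$ has locally finite energy, then $\sup_nI_R(u_n)<\infty$ for all $R<\infty$.
\item[(b)] If $\psi\in C^\infty(\R^d)$ and $\psi\ge1\vee h$ on $Q$, then, with $C$ independent of $n$ and $R$,
\[
I_R(u_n)\le C+C\int_{Q_{2R}}\big(u_n^2+\psi^2+|D\psi|^2+|\cL\psi|^2+\psi\,\varphi_{2\psi}\big)\rho .
\]
\item[(c)] Let $f$ be as in Theorem \ref{crit}(i). Then $N(v)\le C(1+I_\infty(v))$ for every supersolution $v$, and $I_\infty(u_n)\le C(1+N(h))$, with $C$ independent of $v$ and $n$.
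\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $v$ is a supersolution of each penalized equation, so $u_0\le u_n\le v$ by \eqref{comp}. This bounds the first term of $I_R(u_n)$. Apply Lemma \ref{lener} to the pair $(0,u_n)$, using \eqref{sign}. The penalization has the favourable sign, and we get
\begin{equation}\label{neg}
\int_{\{u_n<0\}}\big(|Du_n|^2+|u_n||f(u_n,0)|\big)\rho\le C .
\end{equation}
On $\{u_n\ge0\}$, monotonicity gives $|u_n||f(u_n,0)|\le|v|(f_0+|f(v,0)|)$.

It remains to bound $Du_n$ on $\{u_n\ge0\}$. We do this with a function of the pair $(u_n,v)$ which is nondecreasing in each variable and concave in the first, so that both measures can be discarded. Let $m\in C^2(\R)$ be convex, with $m(v)=1$ for $v\le0$ and $m(v)=v$ for $v\ge2$. Then $1\vee v\le m(v)\le1+v^+$. Put
\[
\Theta(y,v)=m(v)^2\,\xi\big(y/m(v)\big),\qquad\xi(r)=3+\arctan(1+r).
\]
With $r=y/m$, we have $\Theta_y=m\xi'(r)$, $\Theta_v=mm'\,(2\xi(r)-r\xi'(r))$ and $\Theta_{yy}=\xi''(r)$. Since $2\xi\ge6-\pi$ and $|r\xi'|\le3/2$, it follows that
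\[
0\le\Theta\le Cm^2,\qquad0\le\Theta_y\le m,\qquad0\le\Theta_v\le Cm .
\]
The Hessian of $\Theta$ is bounded, because $r\xi'$, $r\xi''$, $r^2\xi''$ and $mm''$ are bounded. Moreover $\Theta_{yy}\le-4/25$ when $0\le y\le v$.

Let $Y'$ be the process of $v$, and apply It\^o's formula to the nonnegative process
\[
\Xi_s=\Theta(Y^n_s,Y'_s)\,\chi_R^2(X_s)J_s .
\]
The penalization and the increasing process of $v$, including its jumps, contribute nonpositive terms. Since $u_n\le v$, we also have
\[
-\Theta_y\,f(u_n,Du_n)\le m(v)\big(|f(v,0)|+k|Du_n|\big).
\]
Using \eqref{dphi} and Young's inequality, we obtain a local martingale $M$ such that
\[
d\Xi\le J\big(-\tfrac1{25}\chi_R^2|Du_n|^2+H_n\big)ds+dM,
\]
where
\[
H_n=C\mathbf 1_{\{|x|\le2R\}}\big(m(v)^2+m(v)|f(v,0)|+|Dv|^2+|Du_n|^2\mathbf 1_{\{u_n<0\}}\big).
\]
By \eqref{neg} and the hypothesis on $v$, the integrals $\int H_n$ are bounded. Localize $M$, and use $\Xi\ge0$ and Lemma \ref{ljac}. For a.e.\ $t$ we get
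\[
\frac1{25}\int_{\{s>t\}}\chi_R^2|Du_n|^2\le\EE\,\Xi_t+\int H_n\le C\int_{\R^d}m(v_t)^2\chi_R^2\,dx+\int H_n .
\]
The right-hand side is bounded uniformly in $n$ and $t$, which proves (a).

\medskip
(b) The function $\psi$ solves $(\psi,-\cL\psi,0)$. Put $w=u_n-\psi$ and $S=\frac12|u_n||f(u_n,0)|$. Since $\psi\ge h$, we have $w\,(u_n-h)^-\le0$. On $\{0<u_n<2\psi\}$ we have $wf(u_n,0)+S\le2\psi\varphi_{2\psi}$. Outside this set, $wu_n\ge0$ and $|w|\ge|u_n|/2$, so \eqref{sign} applies. In both cases
\[
w\big(f(u_n,Du_n)+n(u_n-h)^-+\cL\psi\big)\le\kappa|w|(|w|+|Dw|)+H-S,
\]
where $H=f_0^2+|D\psi|^2+|\cL\psi|^2+2\psi\varphi_{2\psi}$ and $\kappa$ depends only on $k$. Apply Lemma \ref{lener} to the pairs $(u_n,\psi)$ and $(\psi,u_n)$. On $\{w=0\}$ we have $Dw=0$ and $S\le\psi\varphi_{2\psi}$. This gives (b).

\medskip
(c) Let $\Gamma_s=(\rho(X_s)J_s)^{1/2}$. Then $d\Gamma=\Gamma(\alpha\,ds+\gamma\,dB)$, with $\alpha$ and $\gamma$ bounded. Let $v$ be a supersolution with $I_\infty(v)<\infty$, and let $(Y,K)$ be its processes. By hypothesis, $f(v,Dv)\ge-f_0-f_1-C|v|-k|Dv|$. The product rule therefore gives
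\[
\Gamma_sY_s+\int_{(0,s]}\Gamma\,dK\le\Gamma_0Y_0+C\int_0^s\Gamma\big(f_0+f_1+|v|+|Dv|\big)dr+\int_0^s\Gamma\,(Dv+\gamma v)\,dB_r .
\]
By Fatou's lemma, $\EE(\Gamma_0Y_0)^2\le I_\infty(v)$. By Lemma \ref{ljac} and Doob's inequality, the supremum of the right-hand side has second moment at most $C(1+I_\infty(v))$ under $\EE$. Since $\EE(\Gamma_TY_T)^2=\|g\|^2_{L^2_\rho}$, we conclude that
\begin{equation}\label{Kbound}
N(v)+\EE\Big(\int_{(0,T]}\Gamma\,dK\Big)^2\le C\big(1+I_\infty(v)\big).
\end{equation}

Now $I_\infty(u_n)$ is finite by Theorem \ref{tpde}. Viewed as a supersolution for $(g,f)$, $u_n$ has the increasing process $dK^n=n(Y^n-L)^-ds$. Apply Lemma \ref{lener} to the pairs $(u_n,0)$ and $(0,u_n)$, with $H=f_0^2+nh^+(u_n-h)^-$. Using \eqref{Kbound} for $u_n$, we obtain
\[
I_\infty(u_n)\le C+C\,\EE\int_0^T\Gamma^2L^+dK^n\le C+C\,N(h)^{1/2}\big(1+I_\infty(u_n)\big)^{1/2}.
\]
Young's inequality completes the proof.
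\end{proof}

\end{document}
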